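\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[The Newman--Shapiro problem via reproducing kernels]
{An elementary counterexample in the Newman--Shapiro problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belov and Borichev that answers the
Newman--Shapiro approximation problem in the negative. The generating function
is an explicit series of reproducing kernels of the Fock space placed on two
rays, and the multiplier that cannot be approximated is $e^{az^2}$. The proof
requires no asymptotic analysis of entire functions.
\end{abstract}

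\maketitle

\section{Introduction and the main result}

The Fock space $\FF$ consists of the entire functions $H$ for which
$$
\|H\|^2=\int_\CC|H(z)|^2e^{-\pi|z|^2}\,dm(z)<\infty,
$$
where $m$ is planar Lebesgue measure. Its reproducing kernels, normalized to
have norm one, are
$$
\kappa_\lambda(z)=\exp\Bigl(\pi\bar\lambda z-\frac\pi2|\lambda|^2\Bigr),
\qquad \lambda\in\CC.
$$
We need two standard facts (see, e.g., \cite[Chapter 2]{Zhu}): the identity
\begin{equation}
|\kappa_\lambda(z)|=\exp\Bigl(\frac\pi2|z|^2-\frac\pi2|z-\lambda|^2\Bigr),
\qquad z,\lambda\in\CC,
\label{bump}
\end{equation}
and the bound for point evaluations
\begin{equation}
|H(z)|\le\|H\|\exp\Bigl(\frac\pi2|z|^2\Bigr),\qquad H\in\FF,\ z\in\CC.
\label{eval}
\end{equation}

Write $e_\lambda(z)=e^{\lambda z}$, and let $F$ be an entire function with
$e_\lambda F\in\FF$ for all $\lambda\in\CC$. Multiplication by $F$ can be
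considered on the span of the exponentials, or on the maximal domain
$\{G\in\FF:GF\in\FF\}$. Newman and Shapiro asked in 1966 whether these two
operators always have the same adjoint \cite{NS,NS1}. If they do, then they
have the same closure, and so every product $GF$ with $G$ in the maximal
domain lies in the closed span of the functions $e_\lambda F$.

Borichev \cite{Bor} disproved the polynomial version of this approximation
property, in which only the polynomial multiples of $F$ are required to be in
$\FF$. The operator-theoretic side of the question is discussed in
\cite{CS,RW}, and its relation to spectral synthesis in \cite{BBB}. The problem
itself was solved by Belov and Borichev, who proved the following result. The
symbol $\PP$ stands for the set of all polynomials.

\begin{theorem}[{\cite[Theorem 1.2]{BB}}]
Let $1<\alpha<2$. There are entire functions $F$ and $G$ with the following
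properties:
\begin{enumerate}
\item[(i)] $G\in\FF$ and $GF\in\FF$;
\item[(ii)] $hF\in\FF$ whenever $h$ is entire of order at most $\alpha$;
\item[(iii)] $GF\notin\overline{\Span}\{pF:p\in\PP\}
=\overline{\Span}\{e_\lambda F:\lambda\in\CC\}$.
\end{enumerate}
\label{main}
\end{theorem}

The paper \cite{BB} also contains positive results, which we do not treat here.
One of them was recently extended by Hou and Zhao \cite{HZ}: approximation is
possible whenever $F$ has type less than $\pi/2$ for order $2$. The sharpness
of this bound rests on Theorem~\ref{main}.

Our purpose is to give a simpler proof of Theorem~\ref{main}. Fix $\beta$ and
$\theta$ such that
\begin{equation}
\alpha<\beta<2,\qquad \frac\pi4<\theta<\frac\pi{2\beta},
\label{param}
\end{equation}
and put $\omega=e^{i\theta}$, $a=\sin^2(\theta-\pi/4)$. We show that one can take
\begin{equation}
F=\sum_{n\ge0}e^{-n^\beta}\bigl(\kappa_{n\omega}+\kappa_{n\bar\omega}\bigr),
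\qquad G(z)=e^{az^2}.
\label{FG}
\end{equation}

The obstruction to approximation is the one used in \cite[Section 6]{BB},
where it is credited to \cite{Bor}: if $F$ is large on the sides of an angle,
then a bound on $\|pF\|$ limits the growth of the polynomial $p$ inside the
angle. In \cite{BB}, both $F$ and $G$ are built by analytic continuation of
Cauchy integrals. Their asymptotics come from the Sokhotski--Plemelj formula
and are then compared direction by direction. The polynomials are estimated by
selecting lines in two half-strips and passing to a Hardy space in a half-plane.

The choice \eqref{FG} makes these steps unnecessary. Series of normalized
kernels are a familiar tool in $\FF$, for instance in atomic decompositions
\cite[Chapter 2]{Zhu}. Their advantage here is that every estimate of $F$
reduces to an estimate of a single kernel. For upper bounds, this is the
triangle inequality. For the lower bound, the kernels attached to a ray are
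positive on that ray, while those attached to the other ray are at most $1$ in
modulus there, because the rays form an obtuse angle. The obtuse angle also
allows a Gaussian to serve as $G$. Finally, the lower bound holds at every
point of both rays, so the ordinary maximum principle applies.

The whole proof is in Section~\ref{proof}; it uses no result of \cite{BB} or
\cite{Bor}.

\subsection*{Notations}
We use $\|u\|\in[0,\infty]$ for the above integral norm of any continuous
function $u$ on $\CC$. The sign $\lesssim$ indicates an inequality up to a
constant factor independent of the variables listed. We set
$$
\Omega=\{re^{i\varphi}:r>0,\ |\varphi|<\theta\},\qquad
\Gamma=\partial\Omega=\{r\omega,\ r\bar\omega:r\ge0\}.
$$

\section{Proof of Theorem \ref{main}}
\label{proof}

Let $F$ and $G$ be given by \eqref{FG}. By \eqref{bump}, the series converges
uniformly on compact sets, so $F$ is entire. Since $0<a<\pi/2$, we have
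$G\in\FF$.
\medskip

{\bf Step 1: Multiples of $F$.} Put $E(z)=\exp(|z|^\beta/4)$.

\begin{claim}
We have $\|EF\|<\infty$ and $\|GF\|<\infty$.
\label{upper}
\end{claim}

\begin{proof}
Both $u=E$ and $u=G$ satisfy
\begin{equation}
|u(z)|\lesssim\exp\Bigl(|z-\lambda|^2+\frac12|\lambda|^\beta\Bigr),
\qquad z\in\CC,\ \lambda\in\Gamma.
\label{test}
\end{equation}
For $E$, this follows from $1<\beta<2$:
$$
|z|^\beta\le 2|z-\lambda|^\beta+2|\lambda|^\beta
\le 2+2|z-\lambda|^2+2|\lambda|^\beta.
$$
As for $G$, if $\re(z^2)\le0$, then $|G(z)|\le1$. Otherwise the line
$z\mathbb R$ makes an angle less than $\pi/4$ with the real axis, and hence an
angle at least $\theta-\pi/4$ with each of the lines $\omega\mathbb R$ and
$\bar\omega\mathbb R$. In this case $|z-\lambda|\ge|z|\sin(\theta-\pi/4)$, and
$|G(z)|\le e^{a|z|^2}\le e^{|z-\lambda|^2}$.

By \eqref{bump} and \eqref{test},
$$
\|u\kappa_\lambda\|^2\lesssim
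e^{|\lambda|^\beta}\int_\CC e^{-(\pi-2)|z-\lambda|^2}\,dm(z)
\lesssim e^{|\lambda|^\beta},\qquad\lambda\in\Gamma.
$$
The triangle inequality now gives
$\|uF\|\lesssim\sum_{n\ge0}e^{-n^\beta/2}<\infty$.
\end{proof}

An entire function $h$ of order at most $\alpha<\beta$ satisfies
$|h|\lesssim E$. Thus, (i) and (ii) hold.
\medskip

{\bf Step 2: The size of $F$ on the two rays.}

\begin{claim}
For every $z\in\Gamma$,
$$
|F(z)|\ge\exp\Bigl(\frac\pi2|z|^2-|z|^\beta-\frac\pi2\Bigr).
$$
\label{lower}
\end{claim}

\begin{proof}
By symmetry, it suffices to consider $z=r\omega$, $r\ge0$. Since
$\cos2\theta<0$, we have
$|\kappa_{n\bar\omega}(z)|=\exp(\pi nr\cos2\theta-\pi n^2/2)\le1$. Also
$\kappa_0=1$, so
$$
\re\sum_{n\ge0}e^{-n^\beta}\kappa_{n\bar\omega}(z)
\ge1-\sum_{n\ge1}e^{-n}>0.
$$
The remaining terms of $F(z)$ are the positive numbers
$$
e^{-n^\beta}\kappa_{n\omega}(z)
=\exp\Bigl(\frac\pi2r^2-n^\beta-\frac\pi2(r-n)^2\Bigr),\qquad n\ge0.
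$$
Hence $\re F(z)$ exceeds each of them. Take $n=\lfloor r\rfloor$.
\end{proof}
\medskip

{\bf Step 3: Failure of approximation.} Let $p\in\PP$. Applying \eqref{eval}
to $pF$ and using Claim~\ref{lower}, we get
$$
|p(z)|\le e^{\pi/2}\|pF\|\,e^{|z|^\beta},\qquad z\in\Gamma.
$$
Put $M=1/\cos\beta\theta$. Since $\beta\theta<\pi/2$, the principal branch of
$z^\beta$ satisfies $M\re(z^\beta)\ge|z|^\beta$ on $\overline\Omega$. The
function $p(z)\exp(-Mz^\beta)$, analytic in $\Omega$ and continuous on
$\overline\Omega$, therefore tends to zero at infinity and has modulus at most
$e^{\pi/2}\|pF\|$ on $\Gamma$. By the maximum principle,
\begin{equation}
|p(x)|\le e^{\pi/2}\|pF\|\,e^{Mx^\beta},\qquad x>0,\ p\in\PP.
\label{key}
\end{equation}

Assume that $p_jF\to GF$ in $\FF$ for some $p_j\in\PP$. By \eqref{eval},
$p_j(x)\to G(x)$ whenever $F(x)\ne0$. Passing to the limit in \eqref{key}, we
find that
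$$
e^{ax^2}\le e^{\pi/2}\|GF\|\,e^{Mx^\beta}
$$
for all $x>0$ outside the discrete zero set of $F$. Since $a>0$ and $\beta<2$,
this is false for large $x$. Hence $GF\notin\overline{\Span}\{pF:p\in\PP\}$.
\medskip

{\bf Step 4: Equality of the spans.} For completeness we include the usual
power series argument (cf.\ \cite[Lemma 4.1]{BB}). For fixed $\lambda\in\CC$,
the Taylor polynomials of $e_\lambda$ are bounded in modulus by
$e^{|\lambda z|}\lesssim E(z)$. By Claim~\ref{upper} and dominated convergence,
$e_\lambda F=\sum_{k\ge0}\lambda^kz^kF/k!$ in the norm of $\FF$. Consequently,
for every $H\in\FF$,
$$
\langle e_\lambda F,H\rangle
=\sum_{k\ge0}\frac{\lambda^k}{k!}\langle z^kF,H\rangle,\qquad\lambda\in\CC.
$$
A power series vanishes identically exactly when all its coefficients vanish.
So the families $\{e_\lambda F\}_{\lambda\in\CC}$ and $\{z^kF\}_{k\ge0}$ have
the same orthogonal complement, and hence the same closed span. This proves
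(iii) and the theorem. \qed

\end{document}
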